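# Counting permutations modulo a single three-letter pattern replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuszmaul completed the enumeration of pattern-replacement classes for partitions of $S_3$ with one nontrivial part, assuming that this part has more than two elements. Up to symmetry there are six parts of size two, of which one had been enumerated. We give exact generating functions for three of the other five, including the case of a single Knuth relation. For a fourth, $123\leftrightarrow321$, we find the number of classes up to an exponentially small relative error. We also show that the two-pair case left open by Kuszmaul has $n!\,\gamma^{n+o(n)}$ classes, where $4/11<\gamma<0.53$.

## 1. Introduction

A *word* is a finite sequence of distinct numbers. A *factor* is a block of consecutive letters, and the *pattern* of a word is the permutation with the same relative order.

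Let $K$ be a set partition of $S_3$, written without its singleton parts. A *move* rearranges a three-letter factor so that its pattern stays in the same part of $K$. Moves generate an equivalence relation $\equiv$ that is compatible with concatenation. Let $f_K(n)$ be the number of classes in $S_n$, and put
$$F_K(x)=\sum_{n\ge0}f_K(n)\frac{x^n}{n!}.$$
Reversing or complementing all the patterns does not change $f_K$.

### Previous results

The systematic study of $f_K$ was begun by Linton, Propp, Roby and West [3] and by Pierrot, Rossin and West [4]. Kuszmaul [1] finished the enumeration for partitions with one nontrivial part **of size greater than two**. He also finished it for partitions with two nontrivial parts of size two, except for $\{132,231\}\{213,312\}$. In that case he computed the values for $n\le12$.

The size hypothesis excludes the basic case of a single replacement rule. The fifteen pairs of patterns fall into six symmetry classes:
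$$\{123,132\},\quad\{123,231\},\quad\{132,231\},\quad\{132,312\},\quad\{123,321\},\quad\{132,213\}.$$
The pairs $\{123,132\}$ and $\{123,321\}$ appear in [3, Figure 1] as cases without even a conjectural formula. Kuszmaul and Zhou [2] enumerated the classes for $\{123,132\}$. To my knowledge, no exact or asymptotic formula was known for the other five pairs.

### New results

Let $C_k=\frac1{k+1}\binom{2k}{k}$. For disjoint nonempty finite sets of numbers, write $T\prec S$ if $T$ lies between $\min S$ and $\max S$, and $T$ has an element between any two consecutive elements of $S$. A *tower* of size $n$ and height $r$ is an ordered set partition $(S_1,\dots,S_r)$ of $\{1,\dots,n\}$ with $|S_r|=1$ and $S_{j+1}\prec S_j$ for all $j<r$.

**Theorem 1.** *In each of the following cases, $F_K(x)=1/(1-\Phi(x))$.*

*(a) For $K=\{123,231\}$, and also for $K=\{123,132\}$,*
$$\Phi(x)=\sum_{k\ge0}(-1)^kC_k\frac{x^{2k+1}}{(2k+1)!}.$$

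*(b) For $K=\{132,231\}$,*
$$\Phi(x)=\frac x2+\frac{\sin(\sqrt2\,x)}{2\sqrt2}.$$

*(c) For $K=\{132,312\}$, we have $\Phi(x)=\sum_{n\ge1}\phi_nx^n/n!$, where $\phi_n$ is the number of towers of size $n$ and odd height minus the number of even height.*

In (c), $\phi_1,\dots,\phi_9=1,0,-1,0,1,2,-1,-6,-9$. The theorem gives the following values.

| $n$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|
| (a) | 5 | 16 | 62 | 284 | 1507 | 9104 | 61766 |
| (b) | 5 | 16 | 62 | 284 | 1508 | 9120 | 61976 |
| (c) | 5 | 16 | 61 | 274 | 1413 | 8266 | 54099 |

Row (a) agrees with the data for $\{123,132\}$ in [3]. That pair was already enumerated in [2]; we include it to prove that it has the same count as $\{123,231\}$.

Define the Euler numbers by $\sum E_nx^n/n!=\sec x+\tan x$. By André's classical theorem, $S_n$ contains $2E_n$ alternating permutations for $n\ge2$, and $E_n\sim2(2/\pi)^{n+1}n!$.

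**Theorem 2.** *For $K=\{123,321\}$ there is a constant $\theta<1$ such that*
$$f_K(n)=2E_n\bigl(1+O(\theta^n)\bigr)\sim4(2/\pi)^{n+1}n!.$$
*Almost every class consists of a single alternating permutation.*

**Theorem 3.** *For $K=\{132,231\}\{213,312\}$, the limit $\gamma=\lim(f_K(n)/n!)^{1/n}$ exists and satisfies $4/11<\gamma<0.53$.*

I do not obtain exact formulas in the cases of Theorems 2 and 3, and the pair $\{132,213\}$ remains open.

### Conventions

We drop the subscript $K$. Generating functions are exponential, and primes on them denote $\partial/\partial x$. The notation $w=u\underline av$ means that $a$ is the least letter of $w$. If $u$ and $v$ range over families with generating functions $U$ and $V$, then the words $u\underline av$ have generating function $\int_0^xUV$.

## 2. Proof of Theorem 1(a)

### 2.1. Normal forms for $\{123,231\}$

The move is $abc\leftrightarrow bca$ for $a<b<c$. Define a statistic on words by
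$$\delta(\text{empty word})=0,\qquad \delta(u\underline av)=\delta(u)+|\delta(v)-1|.$$
Call $w$ *null* if $\delta(w)=0$. Say that $w$ is *above* $e$ if all its letters exceed $e$.

**Lemma 2.1.**

1. *For any word $w$ and new letter $c$, we have $|\delta(wc)-\delta(w)|=1$. In particular, $\underline aBd$ is null when $B$ is null and $d$ is a letter.*
2. *If $B$ is null, then $\delta(wB)=\delta(w)$.*
3. *If $\delta(w)=k$, then $w=B_0d_1B_1\cdots d_kB_k$ with null words $B_i$ and letters $d_i$.*
4. *If $B$ is null and above $e$, then $Be\equiv eB$.*

*Proof.* Each part is proved by induction on length.

(1) If $c$ is the least letter of $wc$, then $\delta(wc)=\delta(w)+1$. Otherwise write $w=u\underline av$ and apply the inductive hypothesis to $vc$. The map $j\mapsto|j-1|$ takes consecutive integers to consecutive integers.

(2) If the least letter of $wB$ lies in $w=u\underline av$, use $\delta(vB)=\delta(v)$. If it lies in $B=u\underline av$, then $\delta(u)=0$ and $\delta(v)=1$. Hence $\delta(wB)=\delta(wu)=\delta(w)$.

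(3) Write $w=u\underline av$, and factor $u$ and $v$. If $v$ is null, use $a$ as one more letter $d_i$. Otherwise $v=B_0d_1B_1\cdots$, and $aB_0d_1$ is null by (1). By (2), it merges with the neighbouring null factors into one null factor. This leaves $\delta(u)+\delta(v)-1$ single letters.

(4) By (3), a nonempty null word has the form $B=u\underline aB_0dB_1$ with $u,B_0,B_1$ null. The inductive hypothesis and the move $ade\leftrightarrow ead$ give
$$Be\equiv uB_0\,ad\,B_1e\equiv e\,uB_0\,ad\,B_1\equiv eB.\qquad\square$$

Call a word *reduced* if it has no factor $Be$ in which $B$ is nonempty, null and above the letter $e$.

**Lemma 2.2.** *Each class contains exactly one reduced word.*

*Proof.* Given a word $w$ and a new letter $e$, write $w=pB$, where $B$ is the longest null suffix above $e$. Put $w*e=peB$. By Lemma 2.1(4), $w*e\equiv we$.

If $w$ is reduced, so is $w*e$. Indeed, consider a forbidden factor $B'e'$ of $peB$. If $e'=e$, then $B'B$ contradicts the maximality of $B$. If $e'$ lies in $p$, the factor lies in $p$. If $e'$ lies in $B$, the factor lies in $B$, because $e<e'$. Both of the last two cases contradict that $w$ is reduced.

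Let $\nu(w)$ be the result of inserting the letters of $w$ by $*$, from left to right, into the empty word. Then $\nu(w)$ is reduced and equivalent to $w$, and $\nu$ fixes reduced words. It remains to show that $\nu$ is constant on classes. For this it suffices to prove
$$w*a*b*c=w*b*c*a\qquad(a<b<c).$$

Write $w=pB_1B_2B_3$, where the longest null suffixes above $a$, $b$ and $c$ are $B_1B_2B_3$, $B_2B_3$ and $B_3$ respectively. Each $B_i$ is null by Lemma 2.1(2). Hence $B'=B_1\,bB_2c\,B_3$ is null and above $a$. Directly from the definition,
$$w*a*b*c=paB',\qquad w*b*c=pB'.$$
Suppose $sB'$ is a null suffix of $pB'$ above $a$. Then $s$ is null, so $sB_1B_2B_3$ is null, and maximality forces $s$ to be empty. Thus $(pB')*a=paB'$. $\square$

### 2.2. Counting reduced words

Call a reduced word *clean* if it has no nonempty null suffix. A forbidden factor can contain the least letter of a word only as its last letter. So $u\underline av$ is reduced exactly when $u$ is clean and $v$ is reduced. It has a null suffix containing $a$ exactly when $\delta(v)=1$. So it is clean exactly when $u$ and $v$ are clean and $\delta(v)\ne1$.

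Let $G(x,t)$ count clean permutations with weight $t^\delta$, and let $H(x)=[t^1]G$. Since $[t^0]G=1$, we obtain
$$F'=G(x,1)F,\qquad G'=G\left(t+\frac{G-1-tH}{t}\right).$$
Put $\Psi=\exp(-\int_0^xH)$ and $Z=\Psi/G\in\mathbb Q[t][[x]]$. Then $Z(0,t)=1$ and
$$tZ'=(1-t^2)Z-\Psi.\tag{1}$$

We solve this by the kernel method. Let a hat denote the linear transform $x^n/n!\mapsto s^n$. Equation (1) becomes
$$\bigl(t-s(1-t^2)\bigr)\widehat Z=t-s\widehat\Psi.$$
The series $\tau(s)=\sum_k(-1)^kC_ks^{2k+1}$ satisfies $\tau=s(1-\tau^2)$. Substituting $t=\tau$ gives $s\widehat\Psi=\tau$, that is, $\Psi=\Phi'$.

Setting $t=1$ in (1) now gives $Z(x,1)=1-\Phi$. Therefore $F'/F=\Phi'/(1-\Phi)$, and $F=1/(1-\Phi)$.

### 2.3. The pair $\{123,132\}$

For $k\ge1$, let $\sim_k$ be generated by the $\{123,132\}$-moves together with all permutations of the first $k$ letters (all the letters, if there are fewer than $k$). Let $W_k$ count its classes, and let $U_k$ be the part of $W_k$ of degree at least $k$. Write $p_j=x^j/j!$.

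Consider a word $u\underline av$ of length at least $k$. Pattern moves never displace $a$. If $|u|\ge k$, then $\sim_k$ acts independently as $\sim_k$ on $u$ and as $\sim_2$ on $v$.

On the classes with $|u|<k$, deleting $a$ gives a bijection to the $\sim_{k+1}$-classes of the remaining letters. Indeed, every move becomes a $\sim_{k+1}$-move, and words with the same image are equivalent. Conversely, pattern moves lift after we put $a$ first. For $j\le k$, the transposition of positions $j,j+1$ lifts after we put $a$ in position $j$.

Hence
$$U_k'=U_kW_2+p_{k-1}+p_k+U_{k+1}.$$
For $k=1$ this says $F'=W_2F$. Thus $V_k=U_k/F$ satisfies
$$V_k'=V_{k+1}+(p_{k-1}+p_k)/F,\qquad V_k(0)=0.$$
It follows that $1-1/F=V_1$ is the sum over $k\ge1$ of the $k$-fold integrals of $(p_{k-1}+p_k)/F$. Writing $1/F=\sum y_mp_m$ and taking hats, we get
$$1=\sum_{m\ge0}y_m\sum_{j\ge0}\binom{m+j}{j}(1+s)s^{m+2j}
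=\frac1{1-s}\sum_{m\ge0}y_m\left(\frac{s}{1-s^2}\right)^m.$$
Replacing $s$ by $\tau(s)$ gives $\sum y_ms^m=1-\tau(s)$. So again $1/F=1-\Phi$. $\square$

## 3. Proof of Theorem 1(b)

Here a move exchanges the two neighbours of a letter that exceeds both. We enlarge the problem so that it is closed under deleting the largest letter.

A *linked word* is a sequence $s_0a_1s_1\cdots a_ns_n$, where $a_1\cdots a_n$ is a word, each *link* $s_i$ belongs to $\{\mathsf O,\mathsf L,\mathsf S,\mathsf X\}$, and $s_0=s_n=\mathsf X$. The links stay fixed, and there are two kinds of move:

* Exchange $a_i$ and $a_{i+1}$ if $s_i=\mathsf S$.
* Exchange $a_{i-1}$ and $a_{i+1}$ if both are less than $a_i$, $s_{i-1}\in\{\mathsf O,\mathsf L\}$, and $s_i=\mathsf O$. We call $a_i$ the *pivot*.

The original problem is the case in which all inner links are $\mathsf O$. For links $s,t$ with $t\ne\mathsf S$, define
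$$s\circ t=\begin{cases}
\mathsf S&\text{if }s\in\{\mathsf O,\mathsf L\}\text{ and }t=\mathsf O,\\
\mathsf L&\text{if }s=\mathsf S\text{ and }t\in\{\mathsf O,\mathsf L\},\\
\mathsf X&\text{otherwise.}
\end{cases}$$
A *block* is a maximal interval of positions joined by $\mathsf S$-links. The largest letter $m$ never leaves its block, since pivot moves cannot displace it.

**Lemma 3.1.** *Fix the links, the set of letters, and a block with last position $i$. Delete $m$ from the sequence of letters, and replace the two links $s_{i-1},s_i$ by $s_{i-1}\circ s_i$. This induces a bijection from the classes with $m$ in the given block to all classes for the new sequence of links.*

*Proof.* Suppose first that the block has size one. Then deletion is a bijection on words. The neighbours of $m$ cannot be pivots before deletion. They cannot be pivots afterwards either, since the new link is $\mathsf S$ or $\mathsf X$. The move with pivot $m$ is allowed exactly when the new link is $\mathsf S$, and it becomes the exchange across that link. All other moves are unaffected.

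Now suppose that the block has size at least two. The new link is $\mathsf L$ if $s_i\in\{\mathsf O,\mathsf L\}$, and is $\mathsf X$ if $s_i=\mathsf X$. No position of the block can hold a pivot, before or after deletion. The links permit a pivot at a position outside the block after deletion exactly when they did before.

Thus a move involving the block is either an exchange inside it, or a pivot move displacing one of its end letters, which cannot be $m$. After deletion, each move becomes a move or the identity. Conversely, $m$ can slide through its block without changing the order of the other letters. So words with the same image are equivalent, and every move of the image lifts after we slide $m$ to a suitable end of the block. $\square$

Delete the letters of a linked word in decreasing order, each time replacing $s\,m\,t$ by $s\circ t$. Say that this process *succeeds* if no letter is followed by $\mathsf S$ when its turn comes. Equivalently, each letter is last in its block when it is deleted. By Lemma 3.1 and induction, each class contains exactly one word for which the process succeeds.

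The process makes sense with arbitrary end links, and its success does not depend on the left end link. Give an ordinary word the link $\mathsf O$ at its left end and between all its letters. Call it *normal* if the process succeeds with right end link $\mathsf X$. Call it *good* if the process succeeds with right end link $\mathsf O$. The *type* of a good word is the one link remaining at the end. The empty word is normal and good, and it is the only word of type $\mathsf O$. The series $F$ counts normal permutations.

In $u\underline av$, the deletions in $u$ and $v$ are independent, and they all precede the deletion of $a$. A right end link $\mathsf X$ always remains $\mathsf X$. Therefore:

* $u\underline av$ is normal exactly when $u$ is good and $v$ is normal.
* $u\underline av$ is good exactly when $u$ and $v$ are good and $v$ does not have type $\mathsf S$. Its type is then $\operatorname{type}(u)\circ\operatorname{type}(v)$.

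Let $G$ count good permutations, $H$ those of type $\mathsf S$, and $\Lambda$ those of type $\mathsf O$ or $\mathsf L$. Then
$$F'=GF,\qquad G'=G(G-H),\qquad H'=\Lambda,\qquad\Lambda'=H\Lambda,$$
with $H(0)=0$ and $F(0)=G(0)=\Lambda(0)=1$. The last two equations have the unique solution
$$H=\sqrt2\tan(x/\sqrt2),\qquad\Lambda=\sec^2(x/\sqrt2).$$
Moreover,
$$\left(\frac1{\Lambda G}\right)'=-\frac1\Lambda=-\cos^2(x/\sqrt2)=-\Phi'.$$
Hence $G=\Phi'/(1-\Phi)$, and $F=1/(1-\Phi)$. $\square$

## 4. Proof of Theorem 1(c)

By reversal we may use $\{213,231\}$: two adjacent letters can be exchanged when the preceding letter lies between them in value. We prove a cancellation lemma modelled on Garside's lemma for braids [6], and then apply inclusion–exclusion in the manner of Cartier and Foata [5].

For a class $P$ of words, let $L(P)$ be the set of last letters of its words. This set is empty for the class of the empty word. Let $S$ be a finite set of letters not occurring in $P$. Say that $P$ *separates* $S$ if any two elements of $S$ have an element of $L(P)$ between them. It suffices to check this for consecutive elements of $S$. If $P$ separates $\{x,y\}$, then $Pxy=Pyx$ as classes.

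**Lemma 4.1.** *Suppose $Ux=Vy$, where $U,V$ are classes and $x,y$ are letters. If $x=y$, then $U=V$. If $x\ne y$, then $U=Py$ and $V=Px$ for some class $P$ that separates $\{x,y\}$.*

*Proof.* We first derive two consequences. They hold for a class $P$ once the lemma is known for words of length at most $|P|+1$.

**(A)** $L(Pt)\subseteq L(P)\cup\{t\}$.

**(B)** If $P$ separates $S$ and $t\in S$, then $Pt$ separates $S\setminus\{t\}$.

Statement (A) is immediate from the lemma. For (B), take distinct $x,y\in S\setminus\{t\}$. If $t$ lies between them, use $t\in L(Pt)$. Otherwise choose $q\in L(P)$ between $x$ and $y$, and choose $p\in L(P)$ between $t$ and the nearer of $x,y$. Then $p$ lies between $q$ and $t$. The lemma gives $P=Qpq$ for some class $Q$. So $Pt=Qpqt=Qptq$, and $q\in L(Pt)$.

We now prove the lemma by induction on the length of $Ux$. Write $(U,x)\approx(V,y)$ if the two pairs are equal, or if $x\ne y$, $U=Py$ and $V=Px$ for some $P$ separating $\{x,y\}$. To a word $ux$ associate the pair consisting of the class of $u$ and the letter $x$. A single move takes this pair to a $\approx$-related pair. So it suffices to prove that $\approx$ is transitive.

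Suppose $(U,x)\approx(V,y)\approx(W,z)$ with $x\ne y$ and $y\ne z$. Then
$$U=Py,\qquad V=Px=Qz,\qquad W=Qy,$$
where $P$ separates $\{x,y\}$ and $Q$ separates $\{y,z\}$. If $x=z$, induction gives $P=Q$, and so $U=W$.

If $x\ne z$, induction gives $P=Rz$ and $Q=Rx$, where $R$ separates $\{x,z\}$. We claim that $R$ separates $\{x,y,z\}$. Suppose $x$ and $y$ are consecutive in this set. An element of $L(Rz)$ lies between them and cannot be $z$, so it belongs to $L(R)$ by (A). The same argument applies if $y$ and $z$ are consecutive. This proves the claim.

It follows that $U=Rzy=(Ry)z$ and $W=Rxy=(Ry)x$. By (B), $Ry$ separates $\{x,z\}$. Hence $(U,x)\approx(W,z)$. $\square$

Statements (A) and (B) now hold in all lengths. If $P$ separates $S$, repeated use of (B) shows that appending the elements of $S$ to $P$ gives the same class in every order. Denote this class by $PS$.

**Lemma 4.2.** *Let $S\subseteq A$ be finite sets. The map $P\mapsto PS$ is a bijection from the classes with letter set $A\setminus S$ that separate $S$ to the classes $W$ with letter set $A$ and $S\subseteq L(W)$.*

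*Proof.* Clearly $S\subseteq L(PS)$, and the map is injective by cancellation.

Suppose $S\subseteq L(W)$, and take any ordering $s_1,\dots,s_k$ of $S$. Using (A), remove $s_k,\dots,s_1$ in turn. This gives $W=Ps_1\cdots s_k$, with
$$\{s_1,\dots,s_j\}\subseteq L(Ps_1\cdots s_j)\quad\text{for every }j.$$
By cancellation, $P$ is determined by the ordering.

Apply Lemma 4.1 to the two last letters $s_j,s_{j+1}$ of the class $Ps_1\cdots s_{j+1}$, and cancel. This shows that $Ps_1\cdots s_{j-1}$ separates $\{s_j,s_{j+1}\}$. So transposing $s_j$ and $s_{j+1}$ does not change $P$, and $P$ is independent of the ordering. Taking $j=1$ shows that $P$ separates every pair in $S$. $\square$

For nonempty $S\subseteq A$, let $N(A,S)$ be the number of classes $W$ with letter set $A$ and $S\subseteq L(W)$. Put $M(A,S)=(-1)^{|S|-1}N(A,S)$. For every finite set $X$,
$$\mathbf 1[X\ne\varnothing]=\sum_{\varnothing\ne T\subseteq X}(-1)^{|T|-1}.\tag{2}$$
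Applying (2) to $X=L(W)$ and summing over $W$ gives, for nonempty $A$,
$$f(|A|)=\sum_{\varnothing\ne S\subseteq A}M(A,S).$$

If $|S|=1$, Lemma 4.2 gives $M(A,S)=f(|A|-1)$. If $|S|\ge2$, then $P$ separates $S$ exactly when $L(P)$ meets each of the $|S|-1$ gaps of $S$. Apply (2) in each gap, multiply, and sum over $P$. This gives
$$N(A,S)=\sum_{T\subseteq A\setminus S,\ T\prec S}(-1)^{|T|-|S|+1}N(A\setminus S,T).$$
Equivalently, $M(A,S)=-\sum_TM(A\setminus S,T)$ over the same sets $T$.

Iterate this identity until a singleton is reached. Each tower of height $r$ on a $k$-element subset of $A$ contributes $(-1)^{r-1}f(|A|-k)$. Thus
$$f(n)=\sum_{k=1}^n\binom nk\phi_kf(n-k)\qquad(n\ge1),$$
which is Theorem 1(c). $\square$

*Remark.* In a tower, $|S_{j+1}|\ge|S_j|-1$, so every layer has at most $\sqrt{2n}$ elements. When towers are built from the inside out, one need only remember the current size and the ranks of the elements of the outermost layer. The formula therefore computes $f(n)$ in time $n^{O(\sqrt n)}$.

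## 5. Proof of Theorem 2

A move now reverses a monotone three-letter factor. Each alternating permutation is a class by itself. We must show that the other classes are exponentially fewer.

An *edge* is a pair of adjacent positions. Call it *positive* if its letter in odd position is smaller than its letter in even position, and *negative* otherwise. Three consecutive letters are monotone exactly when their two edges have opposite signs. A move exchanges those two signs. A word is alternating exactly when all its edges have the same sign.

**Lemma 5.1.** *If a factor has an edge of a given sign, then moves within the factor can give its last edge that sign. The same holds for its first edge.*

*Proof.* If an edge has the given sign and the next edge does not, one move gives that sign to the next edge. Repeat. The argument also works leftwards. $\square$

Consider the alternating pattern
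$$Q=(8,12,11,13,9,10,\ 1,\ 7,3,4,2,6,5).$$
Write a word with pattern $Q$ as $AzB$, where $A$ has pattern $154623$, $z$ is a letter, and $B$ has pattern $623154$. Let $A'$ and $B'$ be the rearrangements of $A$ and $B$ with patterns $451326$ and $326451$. Replacing $A$ by $A'$ increases both its first and its last letter. Replacing $B$ by $B'$ decreases both.

**Lemma 5.2.** *If $u$ is equivalent to a word ending in a descent, then $uAzB\equiv uA'zB$ or $uAzB\equiv uAzB'$.*

*Proof.* We have the chain of moves
$$\begin{aligned}
1265734&\equiv6215734\equiv6275134\equiv6275431\equiv6245731\\
&\equiv6542731\equiv6542137\equiv6512437\equiv1562437.
\end{aligned}$$
So $aA\equiv aA'$ whenever $a$ is less than every letter of $A$. By complementation, $bB\equiv bB'$ whenever $b$ exceeds every letter of $B$.

It suffices to treat $u=ba$ with $b>a$. If $a<\min A$, we are done. Otherwise every letter of $baA$ exceeds every letter of $zB$. The word $baA$ has even length and begins with a descent. By Lemma 5.1, $baA\equiv y\,b'a'$ for some word $y$ and letters $b'>a'$. Since $b'>a'>z$, we get $baAz\equiv y\,za'b'$. Hence
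$$baAzB\equiv y\,za'b'B\equiv y\,za'b'B'\equiv baAzB'.\qquad\square$$

**Lemma 5.3.** *Every class with more than one element contains a word $w'cw''$ in which $c$ is a letter, $w'$ and $w''$ are alternating, and neither $w''$ nor the reverse of $w'$ has a factor with pattern $Q$.*

*Proof.* Choose $w$ in the class so that
$$\widetilde w=(-w_1,w_2,-w_3,w_4,\dots)$$
is lexicographically least. A positive edge followed by a negative edge forms either an increasing triple starting at an odd position or a decreasing triple starting at an even position. Reversing that triple would decrease $\widetilde w$.

So $w$ has $q$ negative edges followed by $p$ positive edges. Both $p$ and $q$ are positive, because $w$ is not alternating. Write $w=w'cw''$ with $|w'|=q$ and $|w''|=p$.

Suppose $w''$ contains $AzB$. Its edges are positive, so $A$ starts at an odd position and $B$ at an even position. The prefix of $w$ before $A$ has even length and contains a negative edge. By Lemma 5.1, it is equivalent to a word ending in a descent. Lemma 5.2 lets us replace $A$ by $A'$ or $B$ by $B'$. Either replacement decreases $\widetilde w$, a contradiction.

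Suppose $w'$ contains the reversed word $B^{\rm r}zA^{\rm r}$. Its edges are negative, so $B^{\rm r}$ starts at an even position and $A^{\rm r}$ at an odd position. The suffix of $w$ after $A^{\rm r}$ starts at an odd position and contains a positive edge. It is therefore equivalent to a word beginning with an ascent. The mirror image of Lemma 5.2 again lets us decrease $\widetilde w$, a contradiction. $\square$

**Lemma 5.4.** *Let $\alpha_k$ count the alternating permutations in $S_k$ with no factor of pattern $Q$. Then $\alpha_k=O(\eta^kE_k)$ for some $\eta<1$.*

*Proof.* Fix one of the two alternating shapes, and choose a uniform point of $[0,1]^k$ subject to its inequalities. The pattern of this point is uniform among permutations of that shape.

Condition on every sixteenth coordinate, starting from the first local minimum. All these coordinates are local minima. Between them lie at least $\lfloor(k-2)/16\rfloor$ windows of length $15$, and the windows are conditionally independent.

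A window bordered by values $s,s'$ is uniform on a region of volume at most $(1-s)(1-s')$. Consider the event that its first coordinate exceeds $(1+s)/2$, its last exceeds $(1+s')/2$, and the middle thirteen lie in $(0,1/2)$ and have pattern $Q$. The pattern $Q$ begins with an ascent and ends with a descent, so this event lies inside the region. Its volume is $\varepsilon(1-s)(1-s')$, where $\varepsilon=2^{-15}/13!$.

The probability of avoiding $Q$ is therefore at most $(1-\varepsilon)^{\lfloor(k-2)/16\rfloor}$. $\square$

By Lemmas 5.3 and 5.4, for $n\ge2$,
$$0\le f(n)-2E_n\le\sum_{p+q=n-1}\frac{n!}{p!\,q!}\,\alpha_p\alpha_q
=O\bigl(n\,\eta^n(2/\pi)^nn!\bigr).$$
Theorem 2 follows for any $\theta\in(\eta,1)$. $\square$

## 6. Proof of Theorem 3

The class of a concatenation is determined by the classes of its two parts. Hence
$$f(m+n)\le\binom{m+n}{m}f(m)f(n).$$
By Fekete's lemma, $\gamma$ exists and equals $\inf_n(f(n)/n!)^{1/n}$. Kuszmaul's computed value $f(12)=224648$ [1] gives $\gamma<0.53$.

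For the lower bound, note that a move exchanges the two neighbours of an interior local maximum or minimum. Define a *cup* to be a word $u\,a\,z\,b\,v$ in which $z$ is the least letter, $a$ and $b$ are the next two smallest in either order, $u$ is decreasing, and $v$ is increasing. A *cap* is the complement of a cup. Up to exchanging $a$ and $b$, there are $2^{k-3}$ cups on $k\ge3$ given letters. Their generating function is
$$c(x)=\frac{e^{2x}-1-2x-2x^2}{8}.$$

Consider permutations in $S_{2h}$ formed by alternately concatenating $m$ cups and $m$ caps, starting with a cup. Require the cups to use the letters $1,\dots,h$, and the caps to use the rest. The decomposition into cups and caps is then unique.

The only interior local extrema are the least letters of the cups and the greatest letters of the caps. So the only moves exchange the two distinguished letters of one cup or cap, and these moves preserve the form of the permutation. Hence, for every $m$,
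$$f(2h)\ge\bigl(h!\,[x^h]c(x)^m\bigr)^2.$$
At most $h$ values of $m$ give a nonzero coefficient. Choosing the best one gives
$$\frac{f(2h)}{(2h)!}\ge\frac1{4^hh^2}\left([x^h]\frac1{1-c(x)}\right)^2.$$
Since $c(11/8)>1.01$, the series $1/(1-c)$ has radius of convergence $r<11/8$. Taking $2h$-th roots and the upper limit gives $\gamma\ge1/(2r)>4/11$. $\square$
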